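\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ham}{Ham}

\title{A Short Proof of the Space Lower Bound for\\ Euclidean Diameter Estimation in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Padaki, Singal and Waingarten showed that a dynamic streaming algorithm which $c$-approximates the diameter of $n$ Euclidean points, with multiplicities up to $m$, needs $n^{\tilde\Omega(1/c^2)}\log(m+1)$ bits. We give a self-contained proof of about two pages. Its geometric part is a dimension count for one explicit family of functions on the hypercube, and its algorithmic part rests on the convergence of finite Markov chains. A separate short argument improves the exponent to $\Omega(1/c^2)$, which is optimal up to a constant factor.
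\end{abstract}

\section{Introduction}

This paper concerns the memory needed to estimate the diameter of a high-dimensional point set under insertions and deletions. In the geometric streaming model~\cite{I04}, each update adds or removes one copy of a point of $\{0,\dots,\Delta\}^d$. The net counts form a frequency vector $v$, and
\[
\diam(v)=\max\{\|x-y\|_2 : x,y\in\supp(v)\}.
\]
Given a scale $r$, a factor $c>1$, and the promise that at most $n$ distinct points remain at the end, the algorithm has to tell $\diam(v)\le r$ from $\diam(v)\ge cr$.

Without deletions, a factor $\sqrt2+\varepsilon$ is achievable by storing a number of points that depends only on $\varepsilon$~\cite{AS15}. With deletions, an embedding of Indyk~\cite{I03} gives an algorithm with $\tilde O(n^{2/(c^2-1)})$ counters~\cite[Section~4]{PSW26}. Padaki, Singal and Waingarten~\cite{PSW26} proved that this exponent is optimal up to a factor $O(\log c)$. Their proof first converts the algorithm to a linear sketch by a theorem of~\cite{KPSW25}. It then bounds the dimension of the sketch using Forster's transform, trace-norm duality, Krawtchouk polynomials and the approximate degree of $\mathsf{OR}$.

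\subsection{Our Results}

We reprove the main theorem of~\cite{PSW26} without any of these tools. Below, $\calS^+(\calA,m)$ is the number of bits needed to name the final state of $\calA$ when all final counts lie in $\{0,\dots,m\}$, and $\delta<1/2$ is the error probability. The definitions are in Section~\ref{sec:prelims}.

\begin{theorem}[{\cite[Theorem~1]{PSW26}}, with explicit constants]\label{thm:main}
Let $n\ge2$, $c>1$ and $k=\lceil c^2\rceil$. There are $r>0$ and $d=O(1+c^2\log n/\log(2c))$ such that every algorithm $\calA$ with bounded randomness that solves the $(r,c,n)$-diameter problem in dimension $d$ satisfies, for all $m\ge1$,
\[
\calS^+(\calA,m)\;\ge\;\frac{1-2\delta}{3}\cdot n^{1/(4k\ln(6k))}\cdot\log_2(m+1).
\]
In particular, $\calS^+(\calA,m)=n^{\tilde\Omega(1/c^2)}\cdot\log(m+1)$.
\end{theorem}

Section~\ref{sec:lb} contains the whole proof. The later sections are supplements and are not needed for it. The first of them removes the logarithm from the exponent and also treats \emph{strict} streams, in which no count is ever negative. Let $H_2$ denote the binary entropy function.

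\begin{theorem}\label{thm:tight}
Let $n\ge2$ and $c>1$. There are $r>0$ and $d=O(c^2\log n)$ for which the following hold.
\begin{enumerate}
\item[(a)] If $\calA$ has bounded randomness and solves the $(r,c,n)$-diameter problem in dimension $d$, then $\calS^+(\calA,m)\ge\frac{1-2\delta}{4}\, n^{1/(12c^2)}\log_2(m+1)$ for all $m\ge1$.
\item[(b)] If correctness is required, and states are counted, only on strict streams of at most $2^{d+1}$ updates, then still $\calS^+(\calA,1)\ge\frac{1-H_2(\delta)}{4}\, n^{1/(12c^2)}$.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

\textbf{Lower bounds for dynamic diameter.} Khanna, Padaki, Singal and Waingarten~\cite{KPSW25} proved a polynomial lower bound in general metrics by relating the problem to minrank. The hard instances made of a Hamming ball and one far point, and the question of when that point escapes the span of the ball, are from~\cite{PSW26}.

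Giliberti and Hajiaghayi~\cite{GilH26} recently gave a second proof of a Euclidean lower bound, by communication complexity. They obtain $N^{\Omega(1/(c^2\log(c+1)))}$ space on strict binary streams of linear length, where $N$ bounds the number of points present at any time. Their proof runs an entropy recurrence across distance scales on the sphere, with random subspheres, a tail cutoff adjusted at each scale, and rounding to a net. Their streams are far more restricted than those of Theorem~\ref{thm:main}, but their bound lacks the factor $\log(m+1)$. By Appendix~\ref{app:strict}, no argument confined to strict streams can supply that factor. Our proof of Theorem~\ref{thm:main} does not use their method. Our proof of Theorem~\ref{thm:tight} is a simplification of it, as explained in Section~\ref{sec:tight}.

\medskip\noindent
\textbf{Linear structure in streaming algorithms.} The use of recurrent states and stationary distributions to make an algorithm forget the order of its updates is due to Ganguly~\cite{G08} and Li, Nguyen and Woodruff~\cite{LNW14}. Two further ideas come from~\cite{KPSW25}: passing to the linear span of the vectors an algorithm forgets, and hiding such a vector in large random multiplicities. Section~\ref{sec:reduction} is a condensed, complete version of these ideas.

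\medskip\noindent
\textbf{The polynomial method.} Lemma~\ref{lem:dim} is an argument in the style of Frankl and Wilson~\cite{FW81} and Alon, Babai and Suzuki~\cite{ABS91}. Its closest antecedent is the work of Haviv~\cite{H18} (see also~\cite{GolH20}), who bounds the minrank of a graph from below by representing the complementary graph, a generalized Kneser graph, with low-degree polynomials. Related ideas appear in the algebraic proof of Kleitman's diameter theorem~\cite{HKP18}. We claim no novelty for the technique. Our observation is that it applies to diameter once the far point is taken to be an antipode.

\subsection{Technical Overview}

\paragraph{From an algorithm to vectors.} Fix the random seed and pad the input with many random streams of net frequency zero. In the limit, the acceptance probability is a function of the frequency vector that is periodic with respect to a subgroup $L$. Factoring out the span of $L$ assigns to each point $x$ a vector $f(x)\in\Q^s$, where $s\log_2(m+1)\le\calS^+(\calA,m)$. If $f(y)$ lies in the span of the vectors of a cluster, then adding many copies of $y$ has the same effect as slightly shifting the multiplicities in the cluster. The algorithm cannot notice such a shift when these multiplicities are large and random. So a point far from a cluster usually escapes its span.

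\paragraph{Counting dimensions.} Take the cluster to be the Hamming ball of radius $\tau$ around the antipode of $y\in\{0,1\}^d$. Some linear combination of the coordinates of $f$ is then nonzero at $y$ and vanishes at every distance at least $d-\tau$ from $y$. Among points of the same parity as $y$, at most $(d-\tau)/2$ other positive distances occur, and a polynomial of that degree vanishes on all of them. The product of the two functions isolates $y$. This gives $\Omega(2^d)$ independent functions in a space of dimension at most $s\cdot2^de^{-\tau^2/(2d)}$, so $s=\Omega(e^{\tau^2/(2d)})$.

\paragraph{Comparison to~\cite{PSW26}.} The product argument only asks whether a value is zero, so we need no margins or matrix norms. We also argue directly about acceptance probabilities and choose the multiplicities after the subgroups are known. Thus we never construct a sketch or a decoder, and we need no bounds on the size of any integer.

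\section{Preliminaries}\label{sec:prelims}

All our streams use only points of $X=\{0,1\}^d$, so the bounds hold for every $\Delta\ge1$. For $x,y\in X$ we write $\Ham(x,y)=\|x-y\|_2^2$ for the Hamming distance, $\calB(x,\tau)$ for the Hamming ball of radius $\tau$, $\bar x$ for the antipode of $x$, and $e_x\in\Z^X$ for the indicator vector of $x$.

A stream is a finite sequence of updates $\textsc{Add}(x)$ and $\textsc{Remove}(x)$. Its \emph{frequency} is the vector in $\Z^X$ of additions minus removals. An algorithm with \emph{bounded randomness} draws a public seed $\rho$ from a finite set. The seed determines an initial state, a deterministic rule for changing state on each update, and an output in $\{0,1\}$ for each state.

\begin{definition}[$(r,c,n)$-diameter problem]
An algorithm solves this problem with error $\delta$ if the following holds for every stream whose frequency $v$ is nonnegative and has $|\supp(v)|\le n$. The output is $1$ with probability at most $\delta$ if $\diam(v)\le r$, and with probability at least $1-\delta$ if $\diam(v)\ge cr$.
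\end{definition}

\begin{definition}[Space complexity]
Let $\calW^+(\calA,m)$ be the set of states in which $\calA$ can end, over all seeds and all streams with frequency in $\{0,\dots,m\}^X$. Set $\calS^+(\calA,m)=\lceil\log_2|\calW^+(\calA,m)|\rceil$. As in~\cite{PSW26}, this is taken to be finite for every $m$.
\end{definition}

Streams are otherwise arbitrary, as in Theorem~1 of~\cite{PSW26} and the reduction it invokes. In particular, a count may be negative before the stream ends. A footnote in~\cite{PSW26} calls the model strict turnstile, which we read as a condition on the final vector. If it is imposed on every prefix, the factor $\log(m+1)$ fails (Appendix~\ref{app:strict}), and Theorem~\ref{thm:tight}(b) gives the bound without it.

Theorem~\ref{thm:main} uses two textbook facts. First, for $0\le\tau\le d$, with $\tau$ a positive integer in the second inequality,
\begin{equation}\label{eq:binom}
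\sum_{j\le(d-\tau)/2}\binom dj\le 2^d e^{-\tau^2/(2d)}
\qquad\text{and}\qquad
\sum_{j\le\tau}\binom dj\le\Big(\frac{ed}{\tau}\Big)^{\tau}.
\end{equation}
Second, a finite Markov chain whose transition probabilities are all positive converges, from every starting state, to its unique stationary distribution.

\section{Lower Bound}\label{sec:lb}

We state two lemmas, deduce Theorem~\ref{thm:main}, and then prove the lemmas.

\begin{definition}
Let $Z\subseteq X$ and $y\in X$. The pair $(Z,y)$ is \emph{separated} if $|Z|<n$, any two points of $Z$ are at Euclidean distance at most $r$, and some point of $Z$ is at Euclidean distance at least $cr$ from $y$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\calA$ have bounded randomness and solve the $(r,c,n)$-diameter problem. There are maps $f_\rho\colon X\to\Q^{s_\rho}$, one for each seed, such that $s_\rho\log_2(m+1)\le\calS^+(\calA,m)$ for all $m\ge1$, and every separated pair $(Z,y)$ satisfies
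\[
\Pr_\rho\big[f_\rho(y)\notin\Span f_\rho(Z)\big]\ge1-2\delta .
\]
\end{lemma}

\begin{lemma}[Main Lemma]\label{lem:dim}
Let $0\le\tau<d$ and $f\colon X\to\Q^s$. If $f(y)\notin\Span f(\calB(\bar y,\tau))$ for at least a $\gamma$ fraction of $y\in X$, then $s\ge\frac\gamma2\, e^{\tau^2/(2d)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\tau=\Big\lfloor\frac{\ln n}{\ln(6k)}\Big\rfloor,\qquad d=\max\{2k\tau,1\},\qquad r=\sqrt{d/k}.
\]
We check that $(\calB(\bar y,\tau),y)$ is separated for every $y$. The ball is a single point if $\tau=0$. Otherwise, by~\eqref{eq:binom}, it has at most $(2ek)^\tau<(6k)^\tau\le n$ points. Its Euclidean diameter is at most $\sqrt{2\tau}\le r$, and $\|y-\bar y\|_2=\sqrt d\ge cr$.

Average Lemma~\ref{lem:reduction} over $y$. For some seed $\rho$, the map $f_\rho$ satisfies the hypothesis of Lemma~\ref{lem:dim} with $\gamma=1-2\delta$. Since $\tau^2/(2d)=\tau/(4k)$ and $k\ge2$,
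\[
\frac{\calS^+(\calA,m)}{\log_2(m+1)}\;\ge\; s_\rho\;\ge\;\frac{1-2\delta}{2}\,e^{\tau/(4k)}\;\ge\;\frac{1-2\delta}{2e^{1/8}}\,n^{1/(4k\ln(6k))},
\]
and $2e^{1/8}<3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dim}}

Among the points $y$ in the hypothesis, keep those whose Hamming weight has the more common parity. They form a set $Y$ with $|Y|\ge\gamma2^{d-1}$, in which all Hamming distances are even. For $y\in Y$, choose a linear functional $\lambda_y$ on $\Q^s$ that equals $1$ at $f(y)$ and vanishes on $f(\calB(\bar y,\tau))$. Put $D=\lfloor(d-\tau)/2\rfloor$ and define a function on $X$ by
\[
F_y(x)=\lambda_y(f(x))\cdot\prod_{j=1}^{D}\big(\Ham(x,y)-2j\big).
\]
Then $F_y(y)\ne0$. For any other $x\in Y$ we have $F_y(x)=0$. Indeed, either $\Ham(x,y)\in\{2,4,\dots,2D\}$ and the product vanishes, or $\Ham(x,y)\ge2D+2>d-\tau$, so that $x\in\calB(\bar y,\tau)$ and the first factor vanishes. Hence the functions $F_y$, $y\in Y$, are linearly independent.

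For fixed $y$, the distance $\Ham(x,y)$ is an affine function of $x\in X$. So the product is a multilinear polynomial in $x$ of degree at most $D$. Every $F_y$ is therefore a linear combination of the functions $f(x)_i\prod_{j\in J}x_j$ with $1\le i\le s$ and $|J|\le D$. By~\eqref{eq:binom},
\[
\gamma2^{d-1}\;\le\;|Y|\;\le\; s\sum_{j\le D}\binom dj\;\le\; s\cdot2^de^{-\tau^2/(2d)}. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:reduction}}\label{sec:reduction}

\begin{claim}\label{claim:periodic}
For each seed $\rho$ there are a subgroup $L_\rho\subseteq\Z^X$ and a function $p_\rho\colon\Z_{\ge0}^X\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] For every $m\ge1$, the set $\{0,\dots,m\}^X$ meets at most $|\calW^+(\calA,m)|$ cosets of $L_\rho$.
\item[(ii)] If $u-v\in L_\rho$, then $p_\rho(u)=p_\rho(v)$.
\item[(iii)] Let $|\supp(v)|\le n$. Then $\E_\rho p_\rho(v)\le\delta$ if $\diam(v)\le r$, and $\E_\rho p_\rho(v)\ge1-\delta$ if $\diam(v)\ge cr$.
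\end{enumerate}
\end{claim}

\begin{proof}
Call a stream \emph{null} if its frequency is zero. For a null stream $\pi$, let $R_\rho(\pi)$ be the finite set of states that seed $\rho$ reaches on the streams $\pi\eta$ with $\eta$ null. Choose $\pi$ to minimize $\sum_\rho|R_\rho(\pi)|$. For null $\eta$ we have $R_\rho(\pi\eta)\subseteq R_\rho(\pi)$ for every $\rho$, so minimality forces equality. Thus, for every seed, the effect of a null stream read after $\pi$ can be undone by a further null stream.

Fix $\rho$ and let $o$ be the state after $\pi$. For $v\in\Z^X$, let $C_v$ be the nonempty set of states reachable from $o$ by streams of frequency $v$. We claim that
\begin{equation}\label{eq:reach}
\text{from any $q\in C_v$, the streams of frequency $w$ reach exactly the states of $C_{v+w}$.}
\end{equation}
They clearly reach only such states. Conversely, from $q$ read any stream of frequency $-v$. This completes a null stream after $\pi$, which we undo to return to $o$. From $o$, any state of $C_{v+w}$ is reached with frequency $v+w$. The total frequency read from $q$ is $w$, which proves~\eqref{eq:reach}.

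By~\eqref{eq:reach}, if $C_u$ and $C_v$ share a state, then $C_{u+w}=C_{v+w}$ for all $w$. So these sets are pairwise equal or disjoint, and the equivalence relation $C_u=C_v$ is invariant under translation. Its classes are therefore the cosets of a subgroup $L_\rho$. Since $C_v\subseteq\calW^+(\calA,m)$ for $v\in\{0,\dots,m\}^X$, we get (i).

Fix a probability distribution $\mu$, the same for all seeds, that gives positive mass to each of the countably many null streams. For $v\ge0$ the set $C_v$ is finite, and repeatedly reading independent samples of $\mu$ is a Markov chain on $C_v$. All its transition probabilities are positive, by~\eqref{eq:reach} with $w=0$. Let $p_\rho(v)$ be the stationary probability of the states with output $1$. It depends on $v$ only through the set $C_v$, which gives (ii).

Finally, run $\calA$ on $\pi$, then on insertions of $v$, then on $t$ independent samples of $\mu$. This stream has frequency $v$ and is independent of the seed, so the guarantee of $\calA$ applies to it. As $t\to\infty$, the probability of output $1$ tends to $\E_\rho p_\rho(v)$, which gives (iii).
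\end{proof}

\paragraph{The maps.} Let $f_\rho(x)$ be the image of $e_x$ in the quotient $\Q^X/\Span_\Q(L_\rho)\cong\Q^{s_\rho}$. Choose $s_\rho$ points whose images form a basis. The $(m+1)^{s_\rho}$ vectors of $\{0,\dots,m\}^X$ supported on these points have distinct images, so they lie in distinct cosets of $L_\rho$. By (i), $s_\rho\log_2(m+1)\le\calS^+(\calA,m)$.

\paragraph{Escaping the span.} Fix a separated pair $(Z,y)$, and call $\rho$ \emph{bad} if $f_\rho(y)\in\Span f_\rho(Z)$. For a bad seed, clearing denominators gives an integer $P\ge1$ and an integer vector $w_\rho$ supported on $Z$ with $Pe_y-w_\rho\in L_\rho$. There are finitely many seeds, so by taking multiples we may use the same $P$ for all of them.

Let $U$ be an integer larger than every $\|w_\rho\|_1$. Draw $v$ with independent uniform entries from $\{U+1,\dots,2U\}$ on $Z$, and zeros elsewhere. Then $\diam(v)\le r$ and $\diam(v+Pe_y)\ge cr$, and both supports have size at most $n$. By (iii),
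\[
\E_\rho\,\E_v\big[p_\rho(v+Pe_y)-p_\rho(v)\big]\;\ge\;1-2\delta .
\]
For a bad seed, (ii) gives $p_\rho(v+Pe_y)=p_\rho(v+w_\rho)$. The distributions of $v+w_\rho$ and $v$ are within total variation distance $\|w_\rho\|_1/U$, so the inner expectation is at most $\|w_\rho\|_1/U$. For any other seed it is at most $1$. Letting $U\to\infty$ shows that $\Pr_\rho[\rho\text{ is not bad}]\ge1-2\delta$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The main lemma of~\cite{PSW26} assumes that $f(y)\notin\Span f(\calB(x,\tau))$ with probability at least $1-\delta$ for independent uniform $x,y$. It follows from Lemma~\ref{lem:dim}, whose proof is unchanged over $\R$. Condition on the smallest subcube containing $x$ and $y$. Then $y$ is uniform in this subcube and $x$ is its antipode there. For some subcube the conditional probability is at least $1-\delta$, and its dimension must lie in $(\tau,d]$. Applying Lemma~\ref{lem:dim} inside it gives $s\ge\frac{1-\delta}{2}e^{\tau^2/(2d)}$.
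\end{remark}

\section{The Optimal Exponent and Strict Streams}\label{sec:tight}

This section proves Theorem~\ref{thm:tight}. The inequality~\eqref{eq:halving} below, its iteration across scales, and the entropy function in part (b) are due to Giliberti and Hajiaghayi~\cite{GilH26}. The underlying communication game appears in~\cite{KPSW25}. We make two changes. We replace the sphere by the hypercube with independent bit flips, where the recurrence is exact and needs no cutoffs or rounding. We also replace the ball by a random sample, which removes the factor $\log c$. (Sampling sharpens an exponent in a similar way in~\cite{FLS04}.) Our $n$ counts only the final points. In terms of the peak number of points, the bound of~\cite{GilH26} is stronger than ours.

A \emph{$t$-noisy copy} of $x\in X$ is obtained by flipping each bit independently with probability $t$. For a set function $h$ on $X$, write $h(y\mid T)=h(T\cup\{y\})-h(T)$. Recall that $h$ is monotone and submodular when this gain is nonnegative and can only decrease as $T$ grows.

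\begin{lemma}\label{lem:halving}
Let $k$ be a power of two. Let $x\in X$ be uniform, and let $Z$ be the set of $n-1$ independent $(1/k)$-noisy copies of $x$. Every monotone submodular $h$ with $h(\emptyset)=0$ satisfies
\[
h(X)\;\ge\;\tfrac12\,n^{1/k}\cdot\E\,h(\bar x\mid Z).
\]
\end{lemma}

\begin{proof}
Put $s=h(X)$, which we may assume is positive. Let $a(t)=\E h(y\mid Z)$, where $y$ is a fresh $t$-noisy copy of $x$. Thus $a(1)=\E h(\bar x\mid Z)$.

Add $n$ independent $(1/k)$-noisy copies of $x$ to the empty set, one at a time. The expected gains are nonincreasing, their sum is at most $s$, and the last one is $a(1/k)$. Hence $a(1/k)\le s/n$.

Now fix $t\in(0,1]$ and an integer $\ell\ge1$. Choose a random subcube by leaving each coordinate free with probability $t$ and fixing it to a uniform bit otherwise. Let $x_1,\dots,x_\ell$ be independent uniform points of the subcube. Let $y_i$ be the antipode of $x_i$ within the subcube, and let $Z_i$ consist of $n-1$ fresh $(1/k)$-noisy copies of $x_i$. Each $x_i$ is uniform in $X$, the point $y_i$ is a $t$-noisy copy of $x_i$, and $y_j$ is a $(t/2)$-noisy copy of $x_i$ for $j\ne i$. With $Y_i=\{y_1,\dots,y_{i-1}\}$, submodularity and monotonicity give
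\[
h(y_i\mid Y_i)\;\ge\; h(y_i\mid Z_i\cup Y_i)\;\ge\; h(Z_i\cup\{y_i\})-h(Z_i\cup Y_i)\;\ge\; h(y_i\mid Z_i)-\sum_{j<i}h(y_j\mid Z_i).
\]
Summing over $i$ and taking expectations, $s\ge\ell\,a(t)-\binom\ell2a(t/2)$. If $a(t/2)>0$, take $\ell=\lfloor a(t)/a(t/2)\rfloor+1$. Otherwise let $\ell\to\infty$. In both cases
\begin{equation}\label{eq:halving}
a(t)^2\le 2s\cdot a(t/2).
\end{equation}
Applying this with $t=1,\frac12,\dots,\frac2k$ gives $\big(a(1)/(2s)\big)^k\le a(1/k)/(2s)\le1/(2n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $k$ be the power of two with $6c^2\le k<12c^2$. Set $d=\lceil3k\ln(2n)\rceil$ and $r=2\sqrt{d/k}$. By the Chernoff bound, a $(1/k)$-noisy copy of $x$ lies outside $\calB(x,2d/k)$ with probability at most $e^{-d/(3k)}\le1/(2n)$. So $Z\subseteq\calB(x,2d/k)$ with probability at least $1/2$. In that case $(Z,\bar x)$ is separated, because $4d/k=r^2$ and $d-2d/k\ge c^2r^2$. By Lemma~\ref{lem:halving}, if $h$ has gain at least $\gamma$ on every separated pair, then $h(X)\ge\frac\gamma4n^{1/(12c^2)}$.

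For (a), take $h(T)=\E_\rho\dim\Span f_\rho(T)$, with $f_\rho$ from Lemma~\ref{lem:reduction}. This function is monotone and submodular, $h(X)\le\calS^+(\calA,m)/\log_2(m+1)$, and we may take $\gamma=1-2\delta$.

For (b), let $v\in\{0,1\}^X$ be uniform, and let $M$ be the state after inserting $v$ in a fixed order. Define
\[
h(T)=H(M\mid\rho,v_{X\setminus T})=H(M,v_{X\setminus T}\mid\rho)-|X\setminus T|.
\]
The first form shows that $h$ is monotone, $h(\emptyset)=0$ and $h(X)\le\calS^+(\calA,1)$. The second shows that $h$ is submodular, because entropy is. Let $(Z,y)$ be separated and put $O=X\setminus(Z\cup\{y\})$. Knowing $M$, $\rho$ and $v_O$, we can continue the stream by adding a point of $Z$ at distance at least $cr$ from $y$ and removing the points of $O$ that are present. The resulting stream is strict, has at most $2^{d+1}$ updates, and leaves at most $n$ distinct points. The output equals $v_y$ with probability at least $1-\delta$. By Fano's inequality,
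\[
h(y\mid Z)=1-H(v_y\mid M,\rho,v_O)\ge1-H_2(\delta). \qedhere
\]
\end{proof}

\appendix

\section{The Factor $\log(m+1)$ Fails for Strict Streams}\label{app:strict}

Suppose that both correctness and $\calS^+$ refer only to strict streams. Fix $\delta>0$ and a universe of $N$ points. For each $m$ we give an algorithm with bounded randomness that recovers the entire support with probability at least $1-\delta$, yet has $\calS^+(\calA,m)=(1+o(1))\log_2m$ as $m\to\infty$.

Let $K=mN$. The seed is a uniformly random prime $p$ among the first $\lceil N\log_2(2K)/\delta\rceil$ primes. Let $v$ be the current frequency vector, and let $u$ be the frequency vector at the latest moment, possibly the present one, when the total count was at most $K$. The algorithm stores the total count, the residues $u\bmod p$, and the exact vector $w=v-u$. Whenever the total count is at most $K$, it adds $w$ to the residues and resets $w$ to zero. At the end it declares $x$ absent exactly when $|w_x|\le K$ and $u_x+w_x\equiv0\pmod p$.

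Strictness gives $0\le u_x\le K$, so every absent point is declared absent. A present point is declared absent only if $0<v_x\le2K$ and $p$ divides $v_x$, which has probability at most $\delta/N$. Since $u$ is bounded, $\calS^+(\calA,m')$ is finite for every $m'$. When all final counts are at most $m$ we have $w=0$, and the state takes $\log_2(K+1)+O_{N,\delta}(\log\log m)$ bits, as claimed.

\end{document}
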